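\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1 - #2.}}

\title[Fractional mean curvature flow in a container]{On the fractional mean curvature flow in a container with nonlocal Young's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the level set equation for the gradient flow of the fractional capillarity energy of Maggi and Valdinoci. The container is any smooth bounded domain, the order is any $s\in(0,1)$, and the adhesion coefficient may vary along the wall. We prove a quantitative comparison principle for semicontinuous viscosity sub- and supersolutions. It yields a unique level set flow, defined for all times and for every continuous initial datum. As an application, we show that the flow converges, as $s\to1$, to the classical mean curvature flow with Young's contact angle.
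\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the well-posedness, for all times, of the fractional mean curvature flow of an interface confined in a container. In level set form the problem reads
\begin{equation}\label{pb}
\begin{cases}
u_t+|Du|\big(\kappa_\sigma(x,\{u(\cdot,t)\ge u(x,t)\})+g(x)\big)=0&\text{in }\Omega\times(0,T),\\[2pt]
\dfrac{\partial u}{\partial n}=\cos\theta(x)\,|Du|&\text{on }\partial\Omega\times(0,T),
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain with outer normal $n$, and $g$ is a potential. Given $s\in(0,1)$, we put $K(z)=|z|^{-N-s}$, and the curvature of $E\subset\bar\Omega$ is
\begin{equation}\label{kappa}
\kappa_\sigma(x,E)=\mathrm{P.V.}\!\int_{\R^N}w^\sigma_E(z)K(z-x)\,dz,\qquad
w^\sigma_E=\begin{cases}-1&\text{in }E\cap\Omega,\\ 1&\text{in }\Omega\setminus E,\\ \sigma&\text{in }\Omega^c.\end{cases}
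\end{equation}
The function $\sigma$, with values in $(-1,1)$, is the relative adhesion coefficient of the wall. The contact angle $\theta(x)\in(0,\pi)$ is determined by the \emph{nonlocal Young's law}
\begin{equation}\label{young}
\int_0^{\theta(x)}\sin^s\tau\,d\tau=\frac{1+\sigma(x)}2\int_0^\pi\sin^s\tau\,d\tau .
\end{equation}

The quantity $\kappa_\sigma+g$ is the first variation of the energy
\[
\int_E\int_{\Omega\setminus E}K(z-x)\,dz\,dx+\int_E\int_{\Omega^c}\sigma(z)K(z-x)\,dz\,dx+\int_Eg .
\]
For constant $\sigma$, this energy was introduced by Maggi and Valdinoci \cite{MV}, who derived the contact angle law for its critical points. For $\sigma=0$ and $g=0$ it is the relative fractional perimeter. In that case $\kappa_0$ is an operator of censored type, since only points of $\Omega$ interact, and $\theta=\pi/2$.

For the classical mean curvature flow, the level set theory in a domain is well established. The right angle was treated by Giga and Sato \cite{GS}, and general angles by Barles \cite{Ba} and by Ishii and Sato \cite{IS}. For the fractional flow, the level set theory is due to Imbert \cite{Im} and to Chambolle, Morini and Ponsiglione \cite{CMP}; see also \cite{CS}. These works are set in the whole space, and their uniqueness proofs rely on the translation invariance of the curvature. With a boundary, the closest result we know is that of Fan and Zhao \cite{FZ}. Following \cite{JL}, they obtain short time classical solutions for a related flow of star-shaped $C^{1,1}$ hypersurfaces in a half-space, with constant angle. To our knowledge, existence and uniqueness of a global flow have remained open, even for $\sigma=0$ in a ball.

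The obstruction is the following. Let $d$ be the distance from $\partial\Omega$, and let $x,y$ realize the distance between two evolving sets. After a translation taking $x$ to $y$, there remains a layer of thickness about $|d(x)-d(y)|$ which is wall for one set and fluid for the other. Its weight for the kernel $K$ is of order $|d(x)^{-s}-d(y)^{-s}|$. Near the wall this is much larger than $|x-y|$, which is the error allowed by Gronwall's lemma.

Our starting point is an idea of Ghilli \cite{Gh}, who met such a layer in Neumann problems for censored Hamilton--Jacobi equations of order less than one. She penalizes $|d(x)-d(y)|$ with a large coefficient, so that the doubling of variables is localized on points equidistant from the boundary. She then rectifies the boundary to estimate the remaining mismatch between the domains of integration. The localization works because a coercive Hamiltonian dominates the nonlocal term.

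In \eqref{pb} the nonlocal term has order $1+s$, and nothing dominates it. We use a quadratic version of the penalization, and we extract the coercivity from the curvature itself. On a ray issued from the contact point, one set can be followed by the other only after an empty gap. If the penalization is strong enough, then on a sufficiently large cone of rays the gap outweighs the layer. The net gain is of order
\[
\frac{|d(x)-d(y)|^2}{|x-y|\,\max\{d(x),d(y)\}\,\min\{d(x),d(y)\}^{s}},
\]
and it absorbs the errors unless $x$ and $y$ are almost equidistant from the wall. The same gaps compensate for the distortion of the kernel caused by the rectification. This is the content of Lemma \ref{key}.

Other ingredients come from earlier work. Test functions adapted to the contact angle, with a weight depending on $d$, are used in \cite{Ba,IS}. Uniqueness through a lower bound on the distance between two flows goes back to Ilmanen \cite{Il}. Comparing two nonlocal operators through a transport of their measures is the viewpoint of \cite{GMS}.

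Our main result is the comparison principle, Theorem \ref{thm}. It gives existence, uniqueness and a continuity estimate (Corollary \ref{cor}). We also identify the limit $s\to1$ (Theorem \ref{limit}), which was known in the whole space \cite{Im,CDNP}. We do not address the regularity or the fattening of the level sets.

\subsection{Organization of the paper}
Section \ref{sec:ass} contains the assumptions and the notion of solution, and Section \ref{sec:main} the main statements. The key lemma is proved in Section \ref{sec:key} and the comparison principle in Section \ref{sec:comp}. Section \ref{sec:appl} is devoted to existence and to the limit $s\to1$. The Appendix contains the proof of two elementary properties of $\kappa_\sigma$.

\section{Assumptions and definition of solutions}\label{sec:ass}

Throughout the paper $N\ge2$, $s\in(0,1)$, and we assume:
\begin{itemize}
\item[(O)] $\Omega$ is a bounded domain of class $C^\infty$;
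\item[(S)] $\sigma\in C^\infty(\R^N)$ is Lipschitz continuous and $\sup|\sigma|<1$;
\item[(G)] $g$ is Lipschitz continuous on $\bar\Omega$.
\end{itemize}
We fix a small $d_0>0$ and a smooth function $d$ which equals the signed distance from $\partial\Omega$ (positive inside) within distance $2d_0$ of $\partial\Omega$, and satisfies $d\ge d_0$ in the rest of $\Omega$. Near $\partial\Omega$ we set $n=-Dd$.

\subsection{The nonlocal Young's law}
Let $c=\cot\theta$, a smooth bounded function, and
\[
B_\sigma(x,p)=p\cdot n(x)-c(x)\,|p-(p\cdot n(x))n(x)|.
\]
Then $B_\sigma(x,p)$ has the sign of $p\cdot n-|p|\cos\theta$, and $B_\sigma(x,p+\lambda n)=B_\sigma(x,p)+\lambda$. Changing $\sigma$ into $-\sigma$ changes $c$ into $-c$.

For $\xi\in\R^{N-1}$ write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $P$ be the probability measure with density proportional to $\langle\xi\rangle^{-N-s}$, and let $\gamma=\int_{\{z_N<-1\}}K$. For $\mathcal G\subset\R^{N-1}$ and $0<d_1\le d_2\le\infty$,
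\begin{equation}\label{cone}
\int_{\{t(\xi,-1)\,:\ \xi\in\mathcal G,\ d_1<t<d_2\}}K(z)\,dz=\gamma\,(d_1^{-s}-d_2^{-s})\,P(\mathcal G).
\end{equation}
The law of $\xi_1$ has density proportional to $(1+\xi_1^2)^{-1-s/2}$. Substituting $\xi_1=\cot\tau$, we see that \eqref{young} means
\begin{equation}\label{youngP}
P(\xi_1<c(x))=\tfrac12(1-\sigma(x)).
\end{equation}
For $x$ near $\partial\Omega$ and $|\nu|=1$, define
\[
h(x,\nu)=\int_{\{z\cdot n(x)>1\}}\big(\sigma(x)-\sgn(\nu\cdot z)\big)K(z)\,dz .
\]
In coordinates where $n(x)=-e_N$, we have $h=\gamma\,[\sigma(x)-1+2P(\nu'\cdot\xi<\nu_N)]$. Hence $h$ is continuous and \emph{has the sign of $B_\sigma(x,-\nu)$}. The equation $h=0$ says that a wedge in a half-space has zero curvature, which is the form of Young's law found in \cite{MV}.

We shall use three properties of $P$. There are $A_1,a_1,a_2>0$, depending only on $N,s,\sigma$, such that for $|c'|\le\sup|c|$, $\tau\in\R$ and $\delta\ge0$,
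\begin{gather}
P\big(|\xi_1-\tau|\le\delta\langle\xi\rangle^2\big)\le A_1\delta,\qquad P(c'<\xi_1<c'+\delta)\ge a_1\min\{\delta,1\},\label{P12}\\
\int\sgn(\xi_1-c')\frac{\xi_1}{\langle\xi\rangle^2}\,dP=2\int_{\{\xi_1>|c'|\}}\frac{\xi_1}{\langle\xi\rangle^2}\,dP\ge a_2 .\label{P3}
\end{gather}
For the first one, note that the shell $2^j\le\langle\xi\rangle<2^{j+1}$ contributes at most $C\delta2^{-js}$. The other two are immediate.

\subsection{The curvature of nonsmooth sets}
We say that a Borel set $E\subset\bar\Omega$ has an \emph{exterior ball at $x\in\Omega$}, with unit normal $\nu$ and size $R\in(0,1]$, if $\nu\cdot(z-x)\le|z-x|^2/R$ for all $z\in E$. In this case
\begin{equation}\label{kappa2}
\kappa_\sigma(x,E)=\int_{\R^N}\big[w_E^\sigma(z)-\sgn(\nu\cdot(z-x))\big]K(z-x)\,dz\ \in(-\infty,+\infty],
\end{equation}
because the negative part of the integrand is integrable (see the Appendix). The curvature is nonincreasing in $E$.

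The principal value in \eqref{kappa} may also be computed by removing $\Phi(B_\delta)$, where $\Phi$ is any smooth local diffeomorphism with $\Phi(0)=x$. Indeed, this set differs from an ellipsoid centred at $x$ by a set of weight $O(\delta^{1-s})$.

\begin{lem}\label{basic}
\textup{(i)} If $E$ has an exterior ball at $x\in\Omega$ with normal $\nu$ and size $R$, then
\[
\kappa_\sigma(x,E)\ge-CR^{-s}+d(x)^{-s}h(x,\nu),
\]
where the last term is omitted if $d(x)\ge d_0$. The constant depends only on $N,s,\Omega,\sigma$, and $(1-s)C$ stays bounded as $s\to1$.

\textup{(ii)} Let $x_k\to x\in\Omega$. Suppose that $E_k$ and $E$ have exterior balls at $x_k$ and $x$, of a fixed size, and that $\limsup_k\one_{E_k}\le\one_E$ pointwise. Then $\liminf_k\kappa_\sigma(x_k,E_k)\ge\kappa_\sigma(x,E)$.
\end{lem}

In particular, suppose that $E\cap B_\varrho(x)\subset\{\varphi\ge\varphi(x)\}$ with $\varrho\le1$, that $D\varphi$ is $\Lambda$-Lipschitz in $B_\varrho(x)$, and that $p=D\varphi(x)\ne0$. Taking $R=\min\{\varrho,|p|/\Lambda\}$, we get
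\begin{equation}\label{lower}
|p|\,\kappa_\sigma(x,E)\ge-C\big(\varrho^{-s}|p|+\Lambda^s|p|^{1-s}\big)+|p|\,d(x)^{-s}h(x,-p/|p|).
\end{equation}

\subsection{Notion of viscosity solutions}
In the interior we follow \cite{Sl,Im,CMP}.

\begin{defn}\label{def}
A bounded usc function $u$ on $\bar\Omega\times[0,T)$ is a \emph{subsolution} of \eqref{pb} if, whenever $\varphi\in C^{1,1}$ and $u-\varphi$ has a local maximum at $(x,t)$ with $t>0$,
\begin{align}
\varphi_t+|D\varphi|\big(\kappa_\sigma(x,\{u(\cdot,t)\ge u(x,t)\})+g(x)\big)&\le0\qquad\text{if }x\in\Omega,\label{sub1}\\
B_\sigma(x,D\varphi)&\le0\qquad\text{if }x\in\partial\Omega.\label{sub2}
\end{align}
When $D\varphi(x,t)=0$, inequality \eqref{sub1} means $\varphi_t\le0$. A function $v$ is a \emph{supersolution} if $-v$ is a subsolution of the problem with data $(-\sigma,-g)$. A \emph{solution} is both a subsolution and a supersolution.
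\end{defn}

\begin{oss}
There is no need to allow the equation as an alternative to \eqref{sub2}. By \eqref{lower}, the curvature tends to $+\infty$ at the wall when $B_\sigma(x,D\varphi)>0$. The same happens for very singular linear censored operators in \cite{BCGJ}.
\end{oss}

\section{Main results}\label{sec:main}

\begin{thm}[Comparison]\label{thm}
Assume \textup{(O), (S), (G)}. There is $C\ge1$, depending only on $N,s,\Omega,\sigma,g$, with the following property. Let $u$ be a subsolution and $v$ a supersolution of \eqref{pb}. Let $a\in\R$ and $0<R\le\operatorname{diam}\Omega$, and suppose that
\[
u(x,0)-v(y,0)\le a\qquad\text{whenever }|x-y|\le R .
\]
Then, for all $t\in[0,T)$,
\[
u(x,t)-v(y,t)\le a\qquad\text{whenever }|x-y|\le C^{-1}e^{-Ct}R .
\]
In particular, $u(\cdot,0)\le v(\cdot,0)$ implies $u\le v$ in $\bar\Omega\times[0,T)$.
\end{thm}

\begin{cor}[Existence and uniqueness]\label{cor}
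Assume \textup{(O), (S), (G)} and let $u_0\in C(\bar\Omega)$. Then \eqref{pb} has a unique solution $u\in C(\bar\Omega\times[0,\infty))$ with $u(\cdot,0)=u_0$. Moreover:
\begin{itemize}
\item[(i)] if $\omega_0$ is the modulus of continuity of $u_0$, then
\[
|u(x,t)-u(y,t)|\le\omega_0(Ce^{Ct}|x-y|);
\]
\item[(ii)] the sets $\{u(\cdot,t)\ge0\}$ and $\{u(\cdot,t)>0\}$ depend only on $\{u_0\ge0\}$ and $\{u_0>0\}$ respectively, and they do so monotonically.
\end{itemize}
\end{cor}

\section{A preliminary key lemma}\label{sec:key}

Given $L\ge1+16\sup c^2$ and $M\ge1$, set
\begin{gather*}
S(x,y)=|x-y|^2+(L-1)\big(d(y)-d(x)\big)^2,\\
\rho(x,y)=e^{-M(d(x)+d(y))}\Big[\sqrt{S(x,y)}+\frac{c(x)+c(y)}2\big(d(y)-d(x)\big)\Big].
\end{gather*}
The bracket lies between $\frac34\sqrt S$ and $\frac54\sqrt S$. So $\rho$ is comparable to $|x-y|$ on $\bar\Omega\times\bar\Omega$, and it is smooth off the diagonal. The constant $L$ plays the role of the large coefficient in \cite{Gh}.

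\begin{lem}\label{key}
There are $L,M,\eps_0,C>0$, depending only on $N,s,\Omega,\sigma$, such that the following holds. Let $E,G\subset\bar\Omega$ be closed, and let $x\in E$, $y\in G$ satisfy
\[
\rho(x,y)=\min_{E\times G}\rho,\qquad 0<|x-y|\le\eps_0 .
\]
Then, with $\rho$ and its derivatives evaluated at $(x,y)$:
\begin{itemize}
\item[(i)] $D_x\rho$ and $D_y\rho$ are bounded by $C$ and nonzero, and $\big||D_x\rho|-|D_y\rho|\big|\le C\rho$;
\item[(ii)] if $x,y$ are not both in $\Omega$, then either $x\in\partial\Omega$ and $B_\sigma(x,D_x\rho)>0$, or $y\in\partial\Omega$ and $B_{-\sigma}(y,D_y\rho)>0$;
\item[(iii)] if $x,y\in\Omega$, then
\[
|D_x\rho|\,\kappa_\sigma(x,E)+|D_y\rho|\,\kappa_{-\sigma}(y,G)\ge-C\rho .
\]
\end{itemize}
\end{lem}

\begin{proof}
We fix $L$ so large that, in addition,
\begin{equation}\label{L}
a_1\sqrt L\ge8(2A_1+1).
\end{equation}
We shall then choose $M$ large, a radius $R$ small, and $\eps_0$ small, in this order. The symbols $C_0$ and $O_0(\cdot)$ refer to constants \emph{independent of $M$ and $R$}. The symbols $C$ and $O(\cdot)$ refer to constants which may depend on them.

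Exchanging $(x,E,\sigma)$ with $(y,G,-\sigma)$ does not change $\rho$. Hence we may assume $d(x)\le d(y)$.

\step{1}{Rectification of the boundary}
Suppose first that $d(x)<d_0$. We call this the \emph{boundary case}, and we put $d_1=d(x)$, $d_2=d(y)$. Let $\phi$ parametrize $\partial\Omega$ near the projection of $x$, and set $\Phi(z)=\phi(z')-(d_1+z_N)\,n(\phi(z'))$. After a linear change of $z'$ and an orthogonal change of the ambient coordinates,
\[
\Phi(0)=x,\qquad D\Phi(0)=I,\qquad d(\Phi(z))=d_1+z_N .
\]
This chart is defined in a ball of fixed radius, with uniform bounds on its derivatives. If $d(x)\ge d_0$, the \emph{interior case}, we take $\Phi(z)=x+z$ in $B_{d_0/2}$.

Write $y=\Phi(\eta)$ and $\eps=|\eta|$. Since $\eps_0$ is chosen last, any $O(\eps^2)$ is also $O_0(\eps)$. Put
\[
l=\sqrt{S(x,y)},\qquad F=\rho(x,y)e^{M(d(x)+d(y))},\qquad Q(w)=|w|^2+(L-1)(Dd(x)\cdot w)^2 .
\]
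Then $\frac34l\le F\le\frac54l$ and $\eps/2\le F\le C_0\eps$. For $X=\Phi(z)$ and $Y=\Phi(z+w)$, define
\[
\Psi(z,w)=\frac{S(X,Y)}{2l}+\frac l2+\frac{c(X)+c(Y)}2\big(d(Y)-d(X)\big)-\rho(x,y)\,e^{M(d(X)+d(Y))}.
\]
Since $\sqrt S\le S/(2l)+l/2$, the minimality of $(x,y)$ gives
\begin{equation}\label{Psi}
\Psi(z,w)\ge0\quad\text{if }X\in E,\ Y\in G;\qquad\Psi(0,\eta)=0 .
\end{equation}
The function $S(X,Y)$ is smooth in $(z,w)$ and vanishes to second order at $w=0$. Therefore, for $w=O(\eps)$,
\begin{equation}\label{der}
\begin{gathered}
|D_z\Psi|+|D_z^2\Psi|\le C\eps,\qquad|D_w\Psi|+|D_zD_w\Psi|\le C,\\
D_w^2\Psi[\delta,\delta]=Q(\delta)/l+O\big((1+|z|/\eps)|\delta|^2\big).
\end{gathered}
\end{equation}
Let
\[
p=D_w\Psi(0,\eta),\qquad q=p-D_z\Psi(0,\eta),\qquad b=-\frac{D_z\Psi(0,\eta)}{p\cdot\eta}.
\]
Euler's identity gives $p\cdot\eta=F+O(\eps^2)\ge\eps/2$. Hence $|p|,|q|\ge1/4$, $|b|\le C$, and $q=p+(p\cdot\eta)b$. Moreover,
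\[
D_x\rho=-e^{-M(d(x)+d(y))}q,\qquad D\Phi(\eta)^TD_y\rho=e^{-M(d(x)+d(y))}p .
\]
Since $q-p=O(\eps)$ and $D\Phi(\eta)=I+O_0(\eps)$, assertion (i) follows.

In the boundary case, $Q(w)=|w'|^2+Lw_N^2$ and $\eta_N=d_2-d_1\ge0$. We may assume $\eta'=|\eta'|e_1$. Write $c=c(x)$ and $\beta=\eta_N/\sqrt{Q(\eta)}\in[0,L^{-1/2}]$. Differentiating $\Psi$, we find
\begin{gather*}
p=\sqrt{1-L\beta^2}\,e_1+(c+L\beta-MF)e_N+O_0(\eps),\\
D_z\Psi(0,\eta)=-2MFe_N+O_0(\eps),
\end{gather*}
so that
\begin{equation}\label{qb}
q=\sqrt{1-L\beta^2}\,e_1+(c+L\beta+MF)e_N+O_0(\eps),\qquad b=2Me_N+O_0(1).
\end{equation}
If $x,y$ are not both in $\Omega$, then $x\in\partial\Omega$. As $|c|\beta\le1$, for $M$ large we have
\[
B_\sigma(x,-q)=q_N-c|q'|\ge L\beta-|c|L\beta^2+MF-C_0\eps>0 .
\]
This proves (ii). From now on $x,y\in\Omega$. The sets $E$ and $G$ have exterior balls at $x$ and $y$, and we may suppose that both curvatures are finite.

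\step{2}{A coupling which keeps the two sets apart}
By \eqref{der} and the definition of $b$, for $\lambda\in[\frac12,\frac32]$,
\[
\Psi(z,\lambda\eta)\le(p\cdot\eta)(\lambda-1-b\cdot z)+C\eps\big(|z|^2+(\lambda-1)^2\big).
\]
Take $\lambda=1+b\cdot z-\Lambda|z|^2$, with $\Lambda$ large and then $R$ small. Then $\lambda\in[\frac12,\frac32]$, and the right-hand side is negative for $0<|z|\le2R$. For $R$ and $\eps$ small, we also have $\Psi(z,0)<0$, and $\lambda\mapsto\Psi(z,\lambda\eta)$ is convex on $[0,2]$.

Let $0\le\vartheta\le1$ be smooth, equal to $1$ in $B_R$ and supported in $B_{2R}$. Define
\[
\lambda(z)=(1+b\cdot z-\Lambda|z|^2)\vartheta(z),\qquad\Phi_1=\Phi,\qquad\Phi_2(z)=\Phi(z+\lambda(z)\eta).
\]
By convexity, $\Psi(z,\lambda(z)\eta)<0$ for $0<|z|\le2R$. By \eqref{Psi},
\begin{equation}\label{disj}
z\ne0,\ \ \Phi_1(z)\in E\quad\Longrightarrow\quad\Phi_2(z)\notin G .
\end{equation}

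We claim that there is a constant $C_1$ with the following property. If $|\omega|=1$, $t,t'\in[0,R]$, $\Phi_1(t\omega)\in E$, $\Phi_2(t'\omega)\in G$ and $(t'-t)\,q\cdot\omega<0$, then
\begin{equation}\label{gap}
|t'-t|\ge\frac{2l}{Q(\omega)}\big(|q\cdot\omega|-C_1\max\{t,t'\}\big).
\end{equation}
Put $\tau=t'-t$ and $\bar t=\max\{t,t'\}$. We may assume $|\tau|\le2l|q|=O(\eps)$, since otherwise \eqref{gap} is obvious. Inequality \eqref{Psi} applies with $z=t\omega$ and $w=\lambda(z)\eta+\delta$, where
\[
\delta=\tau\omega+\big(\lambda(t'\omega)-\lambda(t\omega)\big)\eta=\tau\big(\omega+(b\cdot\omega)\eta\big)+O(\eps|\tau|\bar t).
\]
We have $\Psi(z,\lambda(z)\eta)\le0$, and $D_w\Psi(z,\lambda(z)\eta)=p+O(t)$ by \eqref{der}. Also $p\cdot\delta=\tau\,q\cdot\omega+O(|\tau|\bar t)$. Taylor's formula, together with $|\tau|\le\min\{\bar t,C\eps\}$, gives
\[
0\le\Psi(z,w)\le\tau\,q\cdot\omega+\frac{\tau^2Q(\omega)}{2l}+C_1|\tau|\bar t .
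\]
Dividing by $|\tau|$ proves \eqref{gap}.

\step{3}{Splitting the curvatures}
Let $\mu=|D_y\rho|/|D_x\rho|=1+O(\eps)$. We must show that
\[
\Sigma:=\kappa_\sigma(x,E)+\mu\,\kappa_{-\sigma}(y,G)\ge-C\eps .
\]
The map $\Theta=\Phi_2\circ\Phi_1^{-1}$ extends by the identity to a diffeomorphism of $\R^N$ which is $O(\eps)$-close to the identity in $C^1$. We change variables by $\Theta$ in the second curvature.

Outside $\Phi(B_R)$, the two kernels then agree up to a factor $1+O(\eps)$. The function $w_E^\sigma+w_G^{-\sigma}\circ\Theta$ is nonnegative in $\Omega\cap\Theta^{-1}(\Omega)$, by \eqref{disj} and $E\cap G=\emptyset$. It is $O(\eps)$ outside $\Omega\cup\Theta^{-1}(\Omega)$, and the remaining set has volume $O(\eps)$. So the complement of $\Phi(B_R)$ contributes at least $-C\eps$ to $\Sigma$.

In $B_R$ the two kernels become
\[
k(z)=K(\Phi_1(z)-x)\det D\Phi_1(z),\qquad(1+m(z))k(z)=\mu K(\Phi_2(z)-y)\det D\Phi_2(z).
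\]
We have $k=(1+O(|z|))K$. If $R$ is small, then $K/2\le k\le2K$, and $k_\omega(t):=t^{N-1}k(t\omega)$ is decreasing on $(0,R]$ for every unit vector $\omega$.

Write $\Phi_i(t\omega)-\Phi_i(0)=t\int_0^1D\Phi_i(\tau t\omega)\omega\,d\tau$ and use $\|\Phi_1-\Phi_2\|_{C^2}\le C\eps$. This gives
\begin{equation}\label{m}
m(t\omega)=m_0(\omega)+O(\eps t),\qquad1+m_0(\omega)=\mu\,\frac{\det J}{|J\omega|^{N+s}},
\end{equation}
where $J\omega=D\Phi(\eta)\big(\omega+(b\cdot\omega)\eta\big)$. In particular $m_0$ is \emph{even} and $m=O(\eps)$. In the boundary case, \eqref{qb} and $\eta=\eps e_1+O_0(\eta_N)$ yield
\begin{equation}\label{m0}
m_0(\omega)=\bar m-2(N+s)M\eps\,\omega_1\omega_N+O_0(\eps)+O(\eta_N),
\end{equation}
with $\bar m$ independent of $\omega$.

In the interior case the chart does not meet the wall. Accordingly, in that case we read $d_1=d_2=+\infty$ below, and we drop all terms related to the wall.

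In $B_R$, let
\begin{align*}
\chi_1&=\one_E\circ\Phi_1,&\chi_1^0&=\one_{\{q\cdot z<0,\ z_N\ge-d_1\}},\\
\chi_2&=(\one_G\circ\Phi_2)\one_{\{z_N\ge-d_2\}},&\chi_2^0&=\one_{\{q\cdot z>0,\ z_N\ge-d_2\}} .
\end{align*}
The weights of the corresponding flat configurations are
\[
W_1=\begin{cases}\sgn(q\cdot z)&z_N>-d_1,\\ \sigma(\Phi_1(z))&z_N<-d_1,\end{cases}\qquad
W_2=\begin{cases}-\sgn(q\cdot z)&z_N>-d_2,\\ -\sigma(\Phi_2(z))&z_N<-d_2.\end{cases}
\]
Then $w_E^\sigma\circ\Phi_1=W_1+2(\chi_1^0-\chi_1)$ almost everywhere.

Since $d(\Phi_2(z))=z_N+d_2+(\lambda(z)-1)\eta_N$, we also have $w_G^{-\sigma}\circ\Phi_2=W_2+2(\chi_2^0-\chi_2)$ almost everywhere outside
\[
Z=\{z\in B_R:\ |z_N+d_2|\le C\eta_N|z|\}.
\]
We estimate $Z$ as in \cite[Lemma 4.1]{Gh}. On $Z$, $|z|$ is comparable to $|z'|+d_2$. For fixed $z'$, the variable $z_N$ ranges in an interval of length at most $C\eta_N(|z'|+d_2)$. Thus
\[
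\int_ZK\le C\eta_N\int_{\R^{N-1}}(|z'|+d_2)^{1-N-s}dz'\le C\eta_Nd_1^{-s}.
\]
Altogether,
\begin{equation}\label{split}
\Sigma\ge\mathcal P_1+\mathcal P_2+2\mathcal D-C\eta_Nd_1^{-s}-C\eps,
\end{equation}
where
\begin{gather*}
\mathcal P_1=\int_{B_R}(W_1+W_2)k,\qquad\mathcal P_2=\mathrm{P.V.}\!\int_{B_R}W_2\,mk,\\
\mathcal D=\int_{B_R}\big[\chi_1^0-\chi_1+(\chi_2^0-\chi_2)(1+m)\big]k .
\end{gather*}
The sets $\Phi_1^{-1}(E)$ and $\Phi_2^{-1}(G)$ have exterior balls at $0$, with normals parallel to $q$ and $-q$. So the negative part of the integrand of $\mathcal D$ is integrable, and we may use polar coordinates.

\step{4}{Estimate along rays}
Write $\mathcal D=\int_{|\omega|=1}I(\omega)\,d\omega$, where $I(\omega)$ is the integral over $(0,R)$ of the bracket against $k_\omega(t)\,dt$. Fix $\omega$ with $\alpha:=|q\cdot\omega|>0$, and write $\chi_i(t)$ for $\chi_i(t\omega)$. Let $t_i=d_i/|\omega_N|$ if $\omega_N<0$, and $t_i=\infty$ otherwise. Then $t_1\le t_2$, and by \eqref{disj},
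\[
\chi_1+\chi_2\le\one_{\{t\le t_2\}}\qquad\text{for }t>0 .
\]

\emph{Case (a): $q\cdot\omega<0$.} The bracket equals $\one_{\{t\le t_1\}}-\chi_1-\chi_2-m\chi_2$. If $\chi_2=0$ on $(0,R]$, then $I(\omega)\ge0$.

Otherwise, \eqref{gap} with $t=0$ and the closedness of $G$ show that there is a smallest $t^*>0$ with $\chi_2(t^*)=1$. Of course $t^*\le\min\{t_2,R\}$. Put
\[
\Delta=\frac{2l}{Q(\omega)}(\alpha-C_1t^*)_+ .
\]
By \eqref{gap}, $\Delta\le t^*$ and $\chi_1=\chi_2=0$ on $(t^*-\Delta,t^*)$. Consequently
\begin{equation}\label{ray}
I(\omega)\ge\int_{t^*-\Delta}^{t^*}k_\omega-\int_{(t_1,t_2)\cap(0,R)}k_\omega-C'\eps\,(t^*)^{-s},
\end{equation}
where the last term bounds $\int_{t^*}^R|m|k_\omega$. Since $l/Q(\omega)\ge\eps/C_0$, we can fix $C_2>C_1$ so that
\begin{equation}\label{C2}
\frac{2l}{Q(\omega)}(C_2-C_1)\,t\,k_\omega(t)\ge2C'\eps\,t^{-s}\qquad\text{for }0<t\le R .
\end{equation}
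If $\alpha\ge C_2t^*$, the first term in \eqref{ray} absorbs the last one. If $\alpha<C_2t^*$, the last term is at least $-C\eps\alpha^{-s}$. In every case,
\begin{equation}\label{raya}
I(\omega)\ge-\int_{(t_1,t_2)\cap(0,R)}k_\omega-C\eps\alpha^{-s}.
\end{equation}

We say that $\omega$ is \emph{good} if $\omega_N<0$ and
\begin{equation}\label{good}
-q\cdot\omega\ge C_2t_2+\frac{Q(\omega)}{2l}(t_2-t_1).
\end{equation}
For such $\omega$,
\[
\Delta\ge(t_2-t_1)+\frac{2l}{Q(\omega)}(C_2-C_1)t^* .
\]
The interval $(t_1,t_2)\cap(0,R)$ has length at most $t_2-t_1$, and if it is not empty its right endpoint is at least $t^*$. As $k_\omega$ is decreasing, its integral over this interval is at most its integral over $(t^*-(t_2-t_1),t^*)$. By \eqref{C2}, the rest of the gap absorbs the last term of \eqref{ray}. Hence $I(\omega)\ge0$ for good $\omega$.

\emph{Case (b): $q\cdot\omega>0$.} The bracket equals $(\one_{\{t\le t_2\}}-\chi_1-\chi_2)(1+m)+m\chi_1$, and the first term is nonnegative. If $\chi_1=0$ on $(0,R]$, then $I(\omega)\ge0$.

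Otherwise, by \eqref{gap} with $t'=0$, there is a smallest $t^*>0$ with $\chi_1(t^*)=1$, and $t^*\le t_1$. With $\Delta$ as above, \eqref{gap} again gives $\Delta\le t^*$ and $\chi_1=\chi_2=0$ on $(t^*-\Delta,t^*)$. Distinguishing the same two cases as before,
\[
I(\omega)\ge\tfrac12\Delta\,k_\omega(t^*)-C'\eps(t^*)^{-s}\ge-C\eps\alpha^{-s}.
\]

Because $s<1$, the function $|q\cdot\omega|^{-s}$ is integrable on the sphere. Let $\mathcal S=B_R\cap\{-d_2<z_N<-d_1\}$ be the layer, and let $\mathcal C$ be the cone of good directions. We have proved that
\begin{equation}\label{D}
\mathcal D\ge-\int_{(\mathcal S\cap\{q\cdot z<0\})\setminus\mathcal C}k-C\eps .
\end{equation}

In the interior case, $\mathcal S=\emptyset$ and $\mathcal P_1=0$. Moreover $\mathcal P_2=O(\eps)$ by \eqref{m}, because $W_2$ is odd and $m_0$ is even. So (iii) is proved in that case, and it remains to treat the boundary case.

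\step{5}{The gain from the layer}
The function $W_1+W_2$ vanishes for $z_N>-d_1$. It equals $\sigma\circ\Phi-1+2\cdot\one_{\{q\cdot z<0\}}$ in $\mathcal S$, and it is $O_0(\eps)$ for $z_N<-d_2$. By \eqref{D},
\[
\mathcal P_1+2\mathcal D\ge\int_{\mathcal S}\big(\sigma\circ\Phi-1+2\cdot\one_{\mathcal C}\big)k-C_0\eps d_2^{-s}-C\eps .
\]
We replace $k$ by $K$, $\sigma\circ\Phi$ by $\sigma(x)$, and $\mathcal S$ by the whole layer. The error is at most
\[
C\int_{\{-d_2<z_N<-d_1\}}|z|K(z)\,dz=C\int_{d_1}^{d_2}t^{-s}dt\le C\eta_Nd_1^{-s}.
\]
Put $\Gamma=d_1^{-s}-d_2^{-s}$ and $\mathcal G=\{\xi:(\xi,-1)\in\mathcal C\}$. By \eqref{cone} and \eqref{youngP},
\begin{equation}\label{layer}
\mathcal P_1+2\mathcal D\ge2\gamma\Gamma\big[P(\mathcal G)-P(\xi_1<c)\big]-C_0\eps d_2^{-s}-C\eta_Nd_1^{-s}-C\eps .
\end{equation}

For $\omega=(\xi,-1)/\langle\xi\rangle$ we have $t_i=d_i\langle\xi\rangle$, and \eqref{good} reads
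\[
q_N-q'\cdot\xi\ge C_2d_2\langle\xi\rangle^2+\frac{\eta_N}{2l}\big(L+|\xi|^2\big).
\]
We now use \eqref{qb}, the relation $\eta_N/l=\beta+O_0(\eps)$, and
\[
\sqrt{1-L\beta^2}\,\xi_1\le\xi_1+\sqrt L\,\beta|\xi|\le\xi_1+\tfrac14L\beta+\beta|\xi|^2 .
\]
They show that
\[
\mathcal G\supset\Big\{\xi_1\le c+\tfrac14L\beta+MF-(2\beta+C_0\eps+C_2d_2)\langle\xi\rangle^2\Big\}.
\]
Since $\sqrt L\,\beta\le1$ and $\frac12M\eps\le MF\le1$, we have
\[
\min\{1,\tfrac14L\beta+MF\}\ge\tfrac18\sqrt L\,\beta+\tfrac14M\eps .
\]
Therefore \eqref{P12} and the choice \eqref{L} of $L$ give
\[
P(\mathcal G)-P(\xi_1<c)\ge\beta+\big(\tfrac14a_1M-C_0\big)\eps-Cd_2 .
\]
Finally, $s\eta_Nd_1^{-s}\le\Gamma d_2\le\eta_Nd_1^{-s}$ and $\beta\ge\eta_N/(\sqrt L\,\eps)$. For $M$ large, \eqref{layer} becomes
\begin{equation}\label{layer2}
\mathcal P_1+2\mathcal D\ge\frac{2\gamma s}{\sqrt L}\,\frac{\eta_N^2}{\eps d_2}\,d_1^{-s}+\eps\Gamma-C_0\eps d_2^{-s}-C\eta_Nd_1^{-s}-C\eps .
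\end{equation}

\step{6}{The gain from the weight, and conclusion}
Write
\[
W_2=-\sgn(q\cdot z)-\one_{\{z_N<-d_2\}}\big(\sigma\circ\Phi_2-\sgn(q\cdot z)\big).
\]
In $\mathcal P_2$ we replace $mk$ by $m_0K$, with an error $O(\eps)$. The first term of $W_2$ then contributes zero, by parity. In the second term we replace $\sigma\circ\Phi_2$ by $\sigma(x)$, with an error $O(\eps+\eps^2d_2^{-s})$, and we extend the integral beyond $B_R$, with an error $O(\eps)$. After scaling,
\[
\mathcal P_2\ge d_2^{-s}\big(\mathcal X-C_0\eps\big)-C\eps,\qquad
\mathcal X=-\int_{\{z_N<-1\}}\big(\sigma(x)-\sgn(q\cdot z)\big)\,m_0\Big(\frac z{|z|}\Big)K(z)\,dz .
\]
By \eqref{qb}, $q$ differs from $q_*=e_1+ce_N$ by $O(\beta+\eps)$. Since $m_0=O(\eps)$ and $\eps\beta\le\eta_N$, replacing $q$ by $q_*$ changes $\mathcal X$ by $O(\eta_N)+O_0(\eps)$.

We now insert \eqref{m0}. The constant $\bar m$ contributes zero, by \eqref{youngP}. For $\omega=(\xi,-1)/\langle\xi\rangle$ we have $\omega_1\omega_N=-\xi_1/\langle\xi\rangle^2$, which is odd in $\xi_1$, and $\sgn(q_*\cdot\omega)=\sgn(\xi_1-c)$. By \eqref{P3},
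\begin{align*}
\mathcal X&\ge2(N+s)\gamma M\eps\int\sgn(\xi_1-c)\frac{\xi_1}{\langle\xi\rangle^2}\,dP-C_0\eps-C\eta_N\\
&\ge\big(2(N+s)\gamma a_2M-C_0\big)\eps-C\eta_N .
\end{align*}

We add this to \eqref{layer2}, and we fix $M$ so large that the total coefficient of $\eps d_2^{-s}$ is at least $1$. Since $\Gamma+d_2^{-s}=d_1^{-s}$, inequality \eqref{split} gives
\begin{equation}\label{final}
\Sigma\ge d_1^{-s}\Big(\frac{2\gamma s}{\sqrt L}\,\frac{\eta_N^2}{\eps d_2}-C\eta_N+\eps\Big)-C\eps .
\end{equation}
Minimizing in $\eta_N$, we get $\Sigma\ge\eps d_1^{-s}(1-C''d_2)-C\eps$ for some constant $C''$. If $C''d_2\le1$, we are done. Otherwise $d_1\ge d_2-\eps\ge1/(2C'')$ for $\eps_0$ small, and again $\Sigma\ge-C\eps$. This proves (iii).
\end{proof}

\begin{oss}
The first two terms in the bracket of \eqref{final} have a nonnegative sum unless $|d(x)-d(y)|\le C|x-y|\,d(y)$. This is the form taken here by the localization on equidistant points.
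\end{oss}

\section{Proof of the comparison principle}\label{compstaz}\label{sec:comp}

Definition \ref{def} does not mention $\varphi_t$ at boundary points. We first recover the information needed when the gradient vanishes.

\begin{lem}\label{zero}
Let $u$ be a subsolution, and let $u-\varphi$ have a local maximum at $(x_0,t_0)\in\bar\Omega\times(0,T)$, with $D\varphi(x_0,t_0)=0$. Then $\varphi_t(x_0,t_0)\le0$.
\end{lem}

\begin{proof}
Only the case $x_0\in\partial\Omega$ needs a proof. Add $|x-x_0|^2+(t-t_0)^2$ to $\varphi$. Let $\psi$ be a smooth function with bounded derivatives such that $\psi(\tau)=e^{-\tau}$ for $\tau\ge0$, and put $\varphi_\delta=\varphi+\delta^2\psi(Ad/\delta)$.

For small $\delta$, the maximum of $u-\varphi_\delta$ over a fixed neighbourhood is attained at a point $(x_\delta,t_\delta)$ within distance $\delta$ of $(x_0,t_0)$. At this point $|D\varphi|\le C_0\delta$, with $C_0$ independent of $A$, and
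\[
D\varphi_\delta=D\varphi+A\delta e^{-Ad/\delta}n .
\]
Fix $A$ so large that $B_\sigma(x_\delta,D\varphi_\delta)>0$ whenever $d(x_\delta)\le\delta/A$. Then $x_\delta\in\Omega$, by \eqref{sub2}.

If $D\varphi_\delta(x_\delta,t_\delta)\ne0$, the last term of \eqref{lower} is either positive or $O(\delta^{1-s})$. The gradients $D\varphi_\delta$ are uniformly Lipschitz, and $|D\varphi_\delta(x_\delta,t_\delta)|\le C\delta$. So \eqref{sub1} and \eqref{lower} give $\varphi_t(x_\delta,t_\delta)\le C\delta^{1-s}$. This also holds when the gradient vanishes. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We may assume $T<\infty$. Let $\rho$ and $\eps_0$ be given by Lemma \ref{key}, and let $C_1$ be such that $C_1^{-1}|x-y|\le\rho\le C_1|x-y|$. Put $r_0=\min\{R,\eps_0\}/C_1$.

Choose a smooth nondecreasing function $f$ which vanishes on $[0,r_0/2]$ and equals a constant larger than $\|u\|_\infty+\|v\|_\infty+|a|$ on $[r_0,\infty)$. We claim that, for a constant $\Lambda$ depending only on the data,
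\begin{equation}\label{claim}
u(x,t)-v(y,t)-f\big(e^{\Lambda t}\rho(x,y)\big)\le a\qquad\text{for all }x,y,t.
\end{equation}
Since $r_0\ge R/C$, this gives the first assertion. The second follows: if $u(\cdot,0)\le v(\cdot,0)$ and $a>0$, then by semicontinuity the hypothesis holds for some $R>0$.

\step{1}{Doubling the variables}
Suppose that \eqref{claim} fails. Fix $\iota>0$ small and consider
\[
u(x,t)-v(y,t')-f\big(e^{\Lambda t}\rho(x,y)\big)-\frac{(t-t')^2}{\delta}-\frac\iota{T-t}-\frac\iota{T-t'} .
\]
Its maximum exceeds $a$ by a positive amount independent of $\delta$. The hypothesis and the choice of $f$ give $u(x,0)-v(y,0)-f(\rho(x,y))\le a$ for all $x,y$. So, by semicontinuity, for small $\delta$ the maximum is attained at a point $(x,t,y,t')$ with $t,t'>0$.

Freezing one pair of variables at a time, we obtain smooth test functions $\varphi_1$ for $u$ at $(x,t)$ and $\varphi_2$ for $-v$ at $(y,t')$. With $\mu=e^{\Lambda t}f'(e^{\Lambda t}\rho(x,y))\ge0$, they satisfy
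\begin{equation}\label{times}
\partial_t\varphi_1+\partial_{t'}\varphi_2>\Lambda\mu\rho(x,y).
\end{equation}
If $\mu=0$, both spatial gradients vanish, and \eqref{times} contradicts Lemma \ref{zero}. Hence $\mu>0$. This implies $0<|x-y|\le\eps_0$, $D\varphi_1=\mu D_x\rho$ and $D\varphi_2=\mu D_y\rho$.

\step{2}{Writing the viscosity inequalities}
Consider the closed sets
\[
E=\{u(\cdot,t)\ge u(x,t)\},\qquad G=\{v(\cdot,t')\le v(y,t')\}.
\]
By maximality, $f(e^{\Lambda t}\rho)\ge f(e^{\Lambda t}\rho(x,y))$ on $E\times G$. As $f$ is nondecreasing and $\mu>0$, the pair $(x,y)$ minimizes $\rho$ on $E\times G$.

By Lemma \ref{key}(ii) and \eqref{sub2}, both $x$ and $y$ lie in $\Omega$. We add the inequalities \eqref{sub1} for $u$ and for $-v$, and use \eqref{times}:
\[
\Lambda\rho+|D_x\rho|\big(\kappa_\sigma(x,E)+g(x)\big)+|D_y\rho|\big(\kappa_{-\sigma}(y,G)-g(y)\big)<0 .
\]
By Lemma \ref{key}(i), (iii) and assumption (G), the left-hand side is at least $(\Lambda-C)\rho$. Choosing $\Lambda=C$, we reach a contradiction.
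\end{proof}

\section{Applications: existence, uniqueness and the classical limit}\label{sec:appl}

\subsection{Existence and uniqueness}
We use Perron's method \cite{Is}. The point to check is that the boundary condition survives in the form \eqref{sub2}.

\begin{lem}\label{stab}
The upper half-relaxed limit of a uniformly bounded sequence of subsolutions is a subsolution. The same holds for the usc envelope of the supremum of a family of subsolutions, if it is bounded.
\end{lem}

\begin{proof}
Let $u$ be the function in question, and let $u-\varphi$ have a strict local maximum at $(x_0,t_0)$. There are subsolutions $u_k$ and points $(x_k,t_k)\to(x_0,t_0)$ at which $u_k-\varphi$ attains its maximum over a fixed neighbourhood, with $u_k(x_k,t_k)\to u(x_0,t_0)$. The sets $E_k=\{u_k(\cdot,t_k)\ge u_k(x_k,t_k)\}$ satisfy
\[
\limsup_k\one_{E_k}\le\one_{\{u(\cdot,t_0)\ge u(x_0,t_0)\}} .
\]
If $x_0\in\Omega$, we pass to the limit in \eqref{sub1}. We use Lemma \ref{basic}(ii) when $D\varphi(x_0,t_0)\ne0$, and \eqref{lower} otherwise.

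Suppose that $x_0\in\partial\Omega$ and $B_\sigma(x_0,D\varphi)>0$. Then $x_k\in\Omega$ for large $k$, by \eqref{sub2}. By \eqref{lower}, $\kappa_\sigma(x_k,E_k)\to+\infty$, which contradicts \eqref{sub1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Uniqueness follows from Theorem \ref{thm}, so it suffices to construct a solution for each finite $T$.

\step{1}{Barriers}
Given $\delta>0$, take a smooth $\phi$ with $|\phi-u_0|\le\delta$ and set
\begin{equation}\label{barrier}
u^\pm=\phi\pm\big(\delta+\delta e^{-Ad/\delta}+A't\big).
\end{equation}
Choose $A$ so large that $\delta/A<d_0$ and $\pm B_\sigma(x,Du^\pm)>0$ whenever $d(x)\le\delta/A$. Apply \eqref{lower} to the strict superlevel sets of $u^+$. We find that $|Du^+|\kappa_\sigma$ is bounded below in $\Omega$, so $u^+$ satisfies the supersolution inequality in $\Omega$ for $A'$ large.

At the boundary, a test function from below has gradient $Du^++\lambda n$ with $\lambda\ge0$, and $B_\sigma$ is positive on such vectors. So $u^+$ is a supersolution. Symmetrically, $u^-$ is a subsolution.

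Let $u$ be the supremum of all subsolutions $w$ with $w(\cdot,0)\le u_0$. Theorem \ref{thm} gives $u^-\le u\le u^+$ for every $\delta$. Hence $u^*=u_*=u_0$ at $t=0$. By Lemma \ref{stab}, $u=u^*$ is a subsolution.

\step{2}{The function $u_*$ is a supersolution}
Suppose that the condition fails at $(x_0,t_0)$, for a function $\varphi$ such that $u_*-\varphi$ has a strict local minimum equal to $0$ there. Let $U_\delta=\max\{u,\varphi+\delta\}$ in a small fixed neighbourhood of $(x_0,t_0)$, and $U_\delta=u$ elsewhere.

For small $\delta$, the function $U_\delta$ is usc, agrees with $u$ near the relative boundary of the neighbourhood, and exceeds $u$ somewhere. So it violates the subsolution condition at some point $(x_\delta,t_\delta)$.

By the monotonicity of $\kappa_\sigma$, the condition holds wherever $U_\delta=u$. Thus $U_\delta=\varphi+\delta$ near $(x_\delta,t_\delta)$, and $(x_\delta,t_\delta)\to(x_0,t_0)$ as $\delta\to0$.

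If $x_0\in\partial\Omega$, our assumption is $B_\sigma(x_0,D\varphi)<0$. At boundary points, test functions from above have gradient $D\varphi-\lambda n$ with $\lambda\ge0$, so \eqref{sub2} is not violated near $x_0$. In all cases, therefore, $x_\delta\in\Omega$. With $G_\delta=\{U_\delta(\cdot,t_\delta)<U_\delta(x_\delta,t_\delta)\}$, the violation reads
\begin{equation}\label{bump}
\varphi_t+|D\varphi|\big(-\kappa_{-\sigma}(x_\delta,G_\delta)+g(x_\delta)\big)>0\qquad\text{at }(x_\delta,t_\delta).
\end{equation}
In a fixed neighbourhood of $x_\delta$, the set $G_\delta$ is contained in $\{\varphi(\cdot,t_\delta)\le\varphi(x_\delta,t_\delta)\}$. Moreover $\limsup\one_{G_\delta}\le\one_G$, where $G=\{u_*(\cdot,t_0)\le u_*(x_0,t_0)\}$.

If $x_0\in\partial\Omega$, then \eqref{lower} gives $\kappa_{-\sigma}(x_\delta,G_\delta)\to+\infty$, contradicting \eqref{bump}. If $x_0\in\Omega$, we pass to the limit in \eqref{bump} by Lemma \ref{basic}(ii), or by \eqref{lower} when $D\varphi(x_0,t_0)=0$. We obtain exactly the supersolution inequality which was assumed to fail.

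Hence $u_*$ is a supersolution. By Theorem \ref{thm}, $u\le u_*$, so $u$ is a continuous solution.

\step{3}{Proof of \textup{(i)} and \textup{(ii)}}
For (i), apply Theorem \ref{thm} with $v=u$, $R=Ce^{Ct}|x-y|$ and $a=\omega_0(R)$. If $R>\operatorname{diam}\Omega$, use instead $\min u_0\le u\le\max u_0$, which holds because constants are solutions.

For (ii), note that composition with a smooth increasing diffeomorphism of $\R$ preserves solutions. Let $u$ and $\tilde u$ be solutions with $\{u_0\ge0\}\subset\{\tilde u_0\ge0\}$. Approximating step functions by such diffeomorphisms and using Lemma \ref{stab}, we see that $\one_{\{u\ge0\}}$ is a subsolution and $\one_{\{\tilde u>-\delta\}}$ is a supersolution, for every $\delta>0$. They are ordered at $t=0$, hence for all times. Thus $\{u\ge0\}\subset\{\tilde u\ge0\}$. The statement for the open sets follows by changing signs.
\end{proof}

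\subsection{Asymptotic behaviour as $s\to1$}
Consider the classical problem
\begin{equation}\label{local}
U_t=|DU|\operatorname{div}\frac{DU}{|DU|}\ \text{ in }\Omega\times(0,\infty),\qquad
\frac{\partial U}{\partial n}+\sigma|DU|=0\ \text{ on }\partial\Omega\times(0,\infty),
\end{equation}
understood in the usual viscosity sense: at a boundary point, either the equation or the boundary condition must hold. We use two known facts.
\begin{itemize}
\item If $\Omega$ is bounded and $C^{2,1}$, and $\sigma$ is Lipschitz with $\sup|\sigma|<1$, then a bounded usc subsolution and a bounded lsc supersolution of \eqref{local} which are ordered at $t=0$ remain ordered. See \cite[Theorem 3.1]{Ba} and \cite{IS}; the statement is recalled in this form in \cite[Section 2.2]{EJ}.
\item At interior points where the gradient of the test function vanishes, it suffices to check the inequality when its spatial Hessian vanishes too \cite{BG}.
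\end{itemize}

\begin{thm}\label{limit}
Assume \textup{(O), (S)}, and let $g=0$ and $u_0\in C(\bar\Omega)$. Let $u_s$ be the solution given by Corollary \ref{cor}, and let $\omega_{N-1}$ be the volume of the unit ball of $\R^{N-1}$. As $s\to1$, the functions
\[
U_s(x,t)=u_s\big(x,(1-s)t/\omega_{N-1}\big)
\]
converge locally uniformly in $\bar\Omega\times[0,\infty)$ to the solution of \eqref{local} with initial datum $u_0$.
\end{thm}

\begin{proof}
Let $\overline U$ and $\underline U$ be the half-relaxed limits. By Lemma \ref{basic}(i), in \eqref{barrier} we can take $A$ and $(1-s)A'$ bounded as $s\to1$. So $\overline U=\underline U=u_0$ at $t=0$. By symmetry and the comparison principle for \eqref{local}, it suffices to show that $\overline U$ is a subsolution.

Let $\varphi$ be smooth, and let $\overline U-\varphi$ have a strict local maximum at $(x_0,t_0)$ with $t_0>0$. Let $(x_s,t_s)\to(x_0,t_0)$ be corresponding maximum points of $U_s-\varphi$, along a subsequence, and let $E_s=\{U_s(\cdot,t_s)\ge U_s(x_s,t_s)\}$.

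If $x_0\in\partial\Omega$, we may assume $\partial\varphi/\partial n+\sigma|D\varphi|>0$ at $(x_0,t_0)$. By \eqref{young}, $\cos\theta\to-\sigma$ as $s\to1$. Hence $x_s\in\Omega$ for $s$ close to $1$. Since $h$ is continuous in $s$ up to $s=1$, we also have $h(x_s,-D\varphi/|D\varphi|)\ge h_0>0$. In all cases,
\begin{equation}\label{ineqs}
\varphi_t+\frac{1-s}{\omega_{N-1}}|D\varphi|\,\kappa_\sigma(x_s,E_s)\le0\qquad\text{at }(x_s,t_s).
\end{equation}

Suppose first that $D\varphi(x_0,t_0)\ne0$. Let $\psi_s$ equal $-1$ on $\{\varphi(\cdot,t_s)\ge\varphi(x_s,t_s)\}$ and $1$ elsewhere in $\R^N$. For a small fixed $\varrho$,
\begin{multline*}
\kappa_\sigma(x_s,E_s)\ge\mathrm{P.V.}\!\int_{B_\varrho(x_s)}\psi_s(z)K(z-x_s)\,dz\\
+\int_{B_\varrho(x_s)\setminus\Omega}(\sigma-\psi_s)(z)K(z-x_s)\,dz-C,
\end{multline*}
with $C$ independent of $s$.

The second integral is absent if $x_0\in\Omega$. If $x_0\in\partial\Omega$, then by \eqref{A1} and \eqref{A2} it is at least $h_0d(x_s)^{-s}-C|\log d(x_s)|-C$. This is bounded below uniformly in $s$.

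For the first integral, write the level set as a graph over its tangent plane and expand to second order, as in \cite{Im}. We get $\omega_{N-1}\varrho^{1-s}H_s/(1-s)+O(1)$, where $H_s=-\operatorname{div}(D\varphi/|D\varphi|)(x_s,t_s)$. Letting $s\to1$ in \eqref{ineqs} gives the required inequality.

Suppose now that $D\varphi(x_0,t_0)=0$. Then $x_0\in\Omega$, and we may assume $D^2\varphi(x_0,t_0)=0$. Taking $\varrho$ small, we can use \eqref{lower} with $\Lambda$ as small as we wish. Then \eqref{ineqs} gives $\varphi_t(x_0,t_0)\le C\Lambda$, and so $\varphi_t(x_0,t_0)\le0$.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{basic}]
Write $\zeta=z-x$. In this proof the constants $C$ stay bounded as $s\to1$.

For a unit vector $\nu$ and $\tau\in\R$, the set $\{|\nu\cdot\zeta-\tau|\le\Lambda|\zeta|^2\}$ meets the shell $\{\ell\le|\zeta|\le2\ell\}$ in a set of volume at most $C\Lambda\ell^{N+1}$. Summing over dyadic shells,
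\begin{equation}\label{A1}
\int_{\{|\nu\cdot\zeta-\tau|\le\Lambda|\zeta|^2,\ \delta_1<|\zeta|<\delta_2\}}K(\zeta)\,d\zeta\le C\Lambda\Big(\delta_2^{1-s}+\int_{\delta_1}^{\delta_2}\ell^{-s}d\ell\Big).
\end{equation}

(i) In $\Omega$, the integrand of \eqref{kappa2} is negative only where $0\le\nu\cdot\zeta\le|\zeta|^2/R$. We use \eqref{A1} for $|\zeta|<R$, and $\int_{\{|\zeta|>R\}}K\le CR^{-s}$. The contribution of $\Omega$ is then at least $-CR^{-s}/(1-s)$.

The contribution of $\Omega^c$ is bounded if $d(x)\ge d_0$, so let $d(x)<d_0$. For $|\zeta|\le d_0$, the sets $\Omega^c$ and $\{\zeta\cdot n(x)>d(x)\}$ differ by a subset of
\[
\big\{|\zeta\cdot n(x)-d(x)|\le C|\zeta|^2,\ |\zeta|\ge d(x)\big\}.
\]
Moreover $|\sigma(z)-\sigma(x)|\le C\min\{1,|\zeta|\}$. By \eqref{A1} and scaling,
\begin{equation}\label{A2}
\int_{\Omega^c}\big(\sigma(z)-\sgn(\nu\cdot\zeta)\big)K(\zeta)\,dz=d(x)^{-s}h(x,\nu)+O\Big(1+\int_{d(x)}^1\ell^{-s}d\ell\Big).
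\end{equation}
This proves (i).

(ii) Let $R$ be the common size of the exterior balls, and let $\delta$ be small. By \eqref{A1}, the ball $B_\delta(x_k)$ contributes at least $-C\delta^{1-s}/((1-s)R)$ to $\kappa_\sigma(x_k,E_k)$. Outside this ball we apply Fatou's lemma, using $\liminf_kw^\sigma_{E_k}\ge w^\sigma_E$. We obtain
\[
\liminf_k\kappa_\sigma(x_k,E_k)\ge\int_{\{|z-x|>\delta\}}w_E^\sigma(z)K(z-x)\,dz-\frac{C\delta^{1-s}}{(1-s)R},
\]
and we let $\delta\to0$.
\end{proof}

\end{document}
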